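\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\xhdr}[1]{\vspace{8pt}\noindent{\bf #1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\bar{x}}
\newcommand{\xd}{x^\dagger}

\title{A Short Proof of the Equilibrium Characterization for\\ Pandora's Box with Competing Senders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding, Feng, Ho, Tang and Xu characterized the pure symmetric equilibria of a Pandora's Box game in which each box designs the information revealed by an inspection. We give a short, self-contained proof of their theorem. It simplifies the original in three ways: (1) mixing with the prior shows at once that the equilibrium reservation value is maximal; (2) the shape of the equilibrium, previously imported from the game without inspection costs, is derived directly; and (3) one comparison of a convex function with a chord replaces the solution of a family of infinite-dimensional linear programs. The proof covers every number of senders, every cost and every continuous prior, with or without a density.
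\end{abstract}

\section{Introduction}

In the Pandora's Box problem of \citet{W79}, an agent faces $n$ boxes with independent random prizes, pays to open them one at a time, and keeps one of the prizes she finds. Her optimal policy gives each box an index, its \emph{reservation value}. She works down the list of indices and stops once she holds something better than the next one.

\citet{DFHTX} ask what happens when each box belongs to a sender who wants to be chosen and who controls what an inspection shows, as a car dealer does when planning a test drive. Disclosure then has two effects: it fixes the sender's place in the search order, and it fixes how his box compares with the others once it is open. Their main theorem concerns senders with a common continuous prior $H$ and a common inspection cost. It says that a distribution $G$ of posterior means is a symmetric equilibrium exactly when three conditions hold:
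\begin{itemize}
\item[$(i)$] $G$ has the largest possible reservation value;
\item[$(ii)$] below that value, $G^{n-1}$ is convex until it stops increasing, and in that range it is affine wherever information is withheld;
\item[$(iii)$] one explicit deviation is unprofitable.
\end{itemize}
The original proof is long, and it takes condition $(ii)$ from the theorem of \citet{HKB} on the game without inspection costs.

\subsection{Our Contribution}

We prove both directions of the theorem (Theorem~\ref{thm:main}) by elementary convexity. The only results we quote are Weitzman's rule and the standard description of distributions of posterior means, which serve to set up the game. We keep the three steps of \citet{DFHTX} and change the argument in each.

\xhdr{The reservation value}
Ding et al.\ observe that a sender gains by raising his reservation value slightly above his rivals'. They do this with three different perturbations, according to how $G$ and $H$ cross. The mixture $(1-\varepsilon)G+\varepsilon H$ works in every case.

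\xhdr{The shape of the equilibrium}
We obtain the necessity of $(ii)$ from two moves, splitting mass and merging mass. For sufficiency we write $G^{n-1}$ as a nonnegative mixture of the hinge functions $(x-t)^+$. The characterization of \citet{HKB} is not used, and it comes out as the case of zero cost.

\xhdr{The decisive deviation}
Most of the original proof concerns $(iii)$. For each reservation value that a deviator might choose, it solves an infinite-dimensional linear program, constructing primal and dual solutions in three regimes. It then differentiates the optimal value to show that it is single-peaked. We never fix the deviator's reservation value. Instead we show that one deviation beats all the others on every hinge function at once (Lemma~\ref{lem:best}).

\subsection{Related Work}

The theorem, including the form of the decisive deviation, is due to \citet{DFHTX}, and we know of no earlier proof other than theirs. In their Section~5.2 they also compare \emph{capped values} in the convex order, in order to study the agent's welfare. Our last step applies that comparison to the senders' problem. The role of capped values in the agent's choice was identified by \citet{KWE}, \citet{A17} and \citet{CDK}.

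Describing a signal by a convex function follows \citet{GK}; see \citet{DH} for its use in search. The zero-cost game was solved by \citet{HKB} with the duality theory of \citet{DM}. Our second step is closest to \citet{FH}, who study a two-player contest in which the convex-order constraint points the other way. They rearrange mass to obtain necessary conditions, and they use the second derivative of the equilibrium distribution function as a Lagrange multiplier. Our mixture of hinge functions plays the same part, and can also be read as a price function in the sense of Dworczak and Martini.

The decisive deviation is an \emph{upper censorship}: it reveals low prizes and pools high ones. Such signals are known to be optimal for payoffs that are first convex and then concave \citep{KMZ}. The nearest precedent for our last step is \citet{L23}, who relaxes a seller's problem to one about distributions of capped values and arrives at upper censorship. In his model the signal comes before a fully revealing inspection; \citet{DFQW} study that model further through dual certificates. Finally, \citet{AW} analyze competing senders under directed search when prizes are binary.

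\section{A Model of Pandora's Box with Competing Senders}

We recall the symmetric model of \citet{DFHTX}. There are $n\ge2$ senders, each owning one box. Prizes are drawn independently from a continuous (that is, atomless) distribution $H$ on $[0,1]$ with mean $\lambda$. Each sender publicly commits to a signal about his prize. A risk-neutral agent pays $c\ge0$ for each signal she inspects, and ends by selecting one inspected box. A sender's payoff is the probability that his box is selected.

\xhdr{The senders' strategies}
We identify a distribution $F$ on $[0,1]$ with its distribution function and put
\[
C_F(t):=\E_{X\sim F}\,(X-t)^+,\qquad t\in\mathbb{R}.
\]
This function is convex, with left and right derivatives $F(t-)-1$ and $F(t)-1$. Some signal has posterior mean distributed as $F$ if and only if $H$ is a mean-preserving spread (MPS) of $F$, that is, $F$ has mean $\lambda$ and $C_F\le C_H$ \citep{B53,GK}. We call such an $F$ a \emph{strategy}.

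\xhdr{The agent's search}
For $c>0$ the \emph{reservation value} $\sigma_F$ is the solution of $C_F(\sigma_F)=c$. Since $C_F$ is strictly decreasing where it is positive,
\begin{equation}\label{eq:sign}
\sigma_F-t\ \text{ has the same sign as }\ C_F(t)-c\qquad(c>0).
\end{equation}
The expected prize in an inspected box is its posterior mean, so the agent faces the classical problem with the senders' strategies as prize distributions. She follows the optimal rule of \citet{W79}: inspect in decreasing order of reservation value, stop when the best posterior mean seen exceeds the next reservation value, and select the best box seen. Ties between boxes are broken uniformly at random.

For $c=0$ she inspects every box. We then put $\sigma_F:=1$ for all $F$, which has the same effect as the usual value $+\infty$ and preserves $C_F(\sigma_F)=c$.

\xhdr{Solution concept}
Fix a strategy $G$, and let $U(F)$ be the payoff of a sender who plays $F$ while all his rivals play $G$. By symmetry $U(G)=1/n$. The profile $(G,\dots,G)$ is an \emph{equilibrium} if $U(F)\le1/n$ for every strategy $F$.

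\section{Characterizing a Sender's Payoff}\label{sec:payoff}

This section records two routine lemmas, proved in Appendix~\ref{app:payoff}. Call $t$ a \emph{contact point} of a strategy $F$ if $C_F(t)=C_H(t)$. Every $t\notin(0,1)$ is a contact point. The \emph{capped value} of $F$ is $\kappa_F:=\min\{X,\sigma_F\}$, where $X\sim F$.

\begin{lemma}\label{lem:basic}
Every strategy $F$ satisfies the following.
\begin{itemize}
\item[(a)] $\lambda-c\le\sigma_F\le\sigma_H$, and $\sigma_F=\sigma_H$ if and only if $\sigma_H$ is a contact point of $F$.
\item[(b)] At every contact point $t$ we have $F(t-)=F(t)=H(t)$.
\item[(c)] $\E(\kappa_F-t)^+=(C_F(t)-c)^+$ for all $t$.
\end{itemize}
\end{lemma}

Let $u(x)$ be the probability that $x$ beats $n-1$ independent draws from $G$, with ties broken uniformly. Then $G(x-)^{n-1}\le u(x)\le G(x)^{n-1}$, and the second inequality is strict when $x$ is an atom of $G$.

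\begin{lemma}\label{lem:payoff}
Let $s:=\sigma_G$ and $w:=\frac1n\sum_{j=0}^{n-1}G(s)^j$. Then\footnote{If the agent also stops when her best observation equals the next reservation value, replace $[0,s]$, $F(s)$, $G(s)$ by $[0,s)$, $F(s-)$, $G(s-)$ in $w$ and in the first two cases. Step~1 below goes through in the same way, and after it there are no atoms at $s$ in these cases. So this convention does not affect the theorem.}
\[
U(F)=\begin{cases}
\int_{[0,s]}u\,dF+1-F(s) & \text{if }\sigma_F>s,\\[3pt]
\int_{[0,s]}u\,dF+w\,(1-F(s)) & \text{if }\sigma_F=s,\\[3pt]
\E\,G(\kappa_F)^{n-1} & \text{if $\sigma_F<s$ and $G$ has no atom in $[0,s]$.}
\end{cases}
\]
\end{lemma}

\section{Equilibrium Analysis}

For a strategy $G$, let
\[
\bx_G:=\min\{x\in[0,\sigma_H]:G(x)=G(\sigma_H)\}
\]
be the top of the support of its restriction to $[0,\sigma_H]$. The components $(x_1,x_2)$ of the open set $\{C_G<C_H\}$ are the \emph{pooling intervals} of $G$. They are the stretches on which $G$ withholds information: $H$ is an MPS of $G$ over each $[x_1,x_2]$, and $G=H$ elsewhere by Lemma~\ref{lem:basic}(b).

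\begin{definition}[\citealp{HKB,DFHTX}]
A strategy $G$ has \emph{alternating $(n-1)$-linear MPS behavior} over $[0,\sigma_H]$ if $G^{n-1}$ is affine on $[x_1,\min\{x_2,\bx_G\}]$ for every pooling interval $(x_1,x_2)\subseteq[0,\sigma_H]$.
\end{definition}

\begin{theorem}[{\citealp[Theorem~4.1]{DFHTX}}]\label{thm:main}
Let $H$ be a continuous prior, let $c\ge0$, and let $G$ be a strategy. Then $(G,\dots,G)$ is an equilibrium if and only if all of the following hold.
\begin{itemize}
\item[(i)] $\sigma_G=\sigma_H$.
\item[(ii)] $G^{n-1}$ is convex on $[0,\bx_G]$, and $G$ has alternating $(n-1)$-linear MPS behavior over $[0,\sigma_H]$.
\item[(iii)] $D\le1/n$, where
\[
D:=\begin{cases}
G(\lambda-c)^{n-1} & \text{if }\lambda-c\ge\bx_G,\\[3pt]
\int_0^{\xd}G^{n-1}\,dH+H(\sigma_H)^{n-1}\bigl(1-H(\xd)\bigr) & \text{if }\lambda-c<\bx_G,
\end{cases}
\]
and $\xd\in[0,\bx_G]$ solves $\int_{\xd}^1(x-\bx_G)\,dH(x)=c$.
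\end{itemize}
\end{theorem}

The statement spells out some conventions that the original leaves implicit.
\begin{itemize}
\item Continuity of $H$ is assumed by Ding et al.\ as well, and it cannot be dropped. If $c=0$ and $H$ is a point mass, the only strategy is an equilibrium, yet $D=1$.
\item They write $\bx_G$ as the largest support point of $G$ in $[0,\sigma_H]$. Mass that accumulates at $\sigma_H$ only from above must be ignored here, as in our formula, since the part of $G$ above $\sigma_H$ has no bearing on equilibrium (their Corollary~4.4).
\item The root $\xd$ is taken in $[0,\bx_G]$, as in their proof. It exists because the integral is continuous in its lower limit, equals $\lambda-\bx_G<c$ at $0$, and equals $C_H(\bx_G)\ge c$ at $\bx_G$. There is no $H$-mass between two such roots, so $D$ is well defined.
\item If $c>\lambda$, all reservation values equal $\lambda-c<0$. The agent takes the first box she opens, and every profile is an equilibrium. With $\bx_G:=\sigma_H$ the three conditions hold trivially. From now on $c\le\lambda$, so all reservation values are nonnegative.
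\end{itemize}

\subsection{Proof of Theorem~\ref{thm:main}}

\xhdr{Proof overview}
Step~1 shows that $(i)$ is necessary. Given $(i)$, Step~2 shows that $(ii)$ holds exactly when no deviation with reservation value $\sigma_H$ is profitable. Step~3 bounds all remaining deviations by $D$ and exhibits one that earns at least $D$.

\xhdr{Step 1 -- Mixing with the prior}

\begin{lemma}\label{lem:max}
If $(G,\dots,G)$ is an equilibrium, then $\sigma_G=\sigma_H$.
\end{lemma}
\begin{proof}
Suppose $s:=\sigma_G<\sigma_H$. Then $C_G(s)=c>0$, so $G(s)<1$ and $w<1$. The strategy $F_\varepsilon:=(1-\varepsilon)G+\varepsilon H$ has $C_{F_\varepsilon}(s)=(1-\varepsilon)c+\varepsilon C_H(s)>c$, hence $\sigma_{F_\varepsilon}>s$ by \eqref{eq:sign}. By Lemma~\ref{lem:payoff}, as $\varepsilon\downarrow0$,
\[
U(F_\varepsilon)\to U(G)+(1-w)(1-G(s))>U(G).\qedhere
\]
\end{proof}

\xhdr{Step 2 -- Deviations that keep the reservation value}
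Assume $(i)$ from here on, and write
\[
\sigma:=\sigma_H,\qquad q:=H(\sigma),\qquad \bx:=\bx_G,\qquad \varphi:=G^{n-1}.
\]
Call a strategy $F$ \emph{maximal} if $\sigma_F=\sigma$. By Lemma~\ref{lem:basic}, this means that $\sigma$ is a contact point of $F$, and it implies $F(\sigma)=q$. Thus $\varphi=q^{n-1}$ on $[\bx,\sigma]$, every pooling interval of $G$ that meets $[0,\sigma]$ lies in $(0,\sigma)$, and
\begin{equation}\label{eq:maximal}
U(F)=\int_{[0,\sigma]}u\,dF+w(1-q)\qquad\text{for every maximal }F.
\end{equation}

\begin{lemma}\label{lem:nec}
If $U(F)\le U(G)$ for every maximal $F$, then $(ii)$ holds.
\end{lemma}
\begin{proof}
\emph{Splitting.} Let $[x,z]\subset(0,\sigma)$ lie in a pooling interval, and let $\ell$ be the chord of $u$ over $[x,z]$. Given a Borel set $A\subseteq(x,z)$, move an $\varepsilon$-fraction of the mass of $G$ on $A$ to the points $x$ and $z$, preserving its mean. This changes $C_G$ only on $[x,z]$, and by at most $\varepsilon$. For small $\varepsilon$ the result is therefore a maximal strategy, and by \eqref{eq:maximal} it gains $\varepsilon\int_A(\ell-u)\,dG$. Hence
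\begin{equation}\label{eq:split}
u\ge\ell\quad\text{$G$-almost everywhere on }(x,z).
\end{equation}

\emph{No atoms.} An atom $y\in[0,\sigma]$ would lie in a pooling interval, by Lemma~\ref{lem:basic}(b). Fix $x<y$ in that interval and let $z\downarrow y$. Then $\ell(y)\to G(y)^{n-1}>u(y)$, contradicting \eqref{eq:split}. So $u=\varphi$ on $[0,\sigma]$, and this function is continuous.

\emph{Convexity.} Suppose that $\varphi$ rises above its chord $\ell$ over some $[x,z]\subseteq[0,\bx]$. We may assume that $G(t)<G(z)$ for all $t<z$. Indeed, this holds if $z=\bx$. Otherwise move $z$ to the first point where $\varphi$ reaches $\varphi(z)+\varepsilon$; for small $\varepsilon$ the violation persists, since the chord rises by at most $\varepsilon$.

Let $y$ be the leftmost maximizer of $\varphi-\ell$ on $[x,z]$. Then $\varphi(x)\le\ell(y)<\varphi(y)<\varphi(z)$, so $G$ has mass in both $(x,y)$ and $(y,z)$. Suitable positive fractions of these two masses form a measure $\nu$ with barycenter $y$. Merge $\nu$ into an atom at $y$. By Jensen's inequality this can only lower $C_G$, and it leaves $C_G$ unchanged outside $(x,z)$. So the result is a maximal strategy. Its gain is
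\[
\int\bigl[\varphi(y)-\varphi(t)\bigr]\,d\nu(t)=\int\bigl[(\varphi-\ell)(y)-(\varphi-\ell)(t)\bigr]\,d\nu(t)>0,
\]
because the last integrand is nonnegative, and positive for $t<y$. This is a contradiction.

\emph{Linearity.} Let $[x,z]\subseteq[0,\bx]$ lie in a pooling interval. If the convex function $\varphi$ were not affine on $[x,z]$, it would lie strictly below its chord throughout $(x,z)$. It would also be nonconstant, so $(x,z)$ would carry mass, contradicting \eqref{eq:split}. By continuity, $\varphi$ is affine on each $[x_1,\min\{x_2,\bx\}]$.
\end{proof}

Conversely, assume $(ii)$. Then $G$ has no atom in $[0,\sigma]$: by Lemma~\ref{lem:basic}(b) an atom would lie in some $(x_1,\min\{x_2,\bx\}]$, where $\varphi$ is affine. Thus $u=\varphi$ on $[0,\sigma]$. On $[0,\bx]$ the function $\varphi$ is continuous, nondecreasing and convex, with $\varphi(0)=0$. Its right derivative defines a nonnegative measure $m$ on $[0,\bx)$ by $m([0,t]):=\varphi'(t+)$, and
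\begin{equation}\label{eq:hinge}
\varphi(x)=\int\bigl(\min\{x,\bx\}-t\bigr)^+\,dm(t)\qquad\text{for }x\in[0,\sigma].
\end{equation}
By $(ii)$, the measure $m$ vanishes on the pooling intervals, so $C_G=C_H$ holds $m$-almost everywhere.

\begin{lemma}\label{lem:suff}
If $(ii)$ holds, then $U(F)\le U(G)$ for every maximal $F$.
\end{lemma}
\begin{proof}
For $t\le\sigma$, the tail $r(t):=\int_{(\sigma,1]}(x-t)\,dF(x)=c+(\sigma-t)(1-q)$ is the same for all maximal $F$. By \eqref{eq:hinge} and Tonelli's theorem,
\begin{equation}\label{eq:chain}
\int_{[0,\sigma]}\varphi\,dF\ \le\ \int\!\!\int_{[0,\sigma]}(x-t)^+\,dF(x)\,dm(t)\ =\ \int(C_F-r)\,dm\ \le\ \int(C_H-r)\,dm.
\end{equation}
Both inequalities are equalities for $F=G$: the first because $G$ has no mass in $(\bx,\sigma]$, and the second because $C_G=C_H$ holds $m$-almost everywhere. Now apply \eqref{eq:maximal}.
\end{proof}

\xhdr{Step 3 -- All other deviations at once}
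Assume $(i)$ and $(ii)$, and put $V(F):=\E\,\varphi(\kappa_F)$. Since $w\ge q^{n-1}=\varphi(\sigma)$, Lemma~\ref{lem:payoff} gives
\begin{equation}\label{eq:UV}
U(F)\ge V(F)\ \text{ for every strategy $F$, with equality if $F$ is not maximal.}
\end{equation}

\begin{lemma}\label{lem:best}
The maximum of $V$ over all strategies is attained and equals $D$.
\end{lemma}
\begin{proof}
If $\lambda-c\ge\bx$, then $D=\varphi(\lambda-c)$ is the largest value of $\varphi$ on $[0,\sigma]$. Revealing nothing attains it, because the capped value is then the constant $\lambda-c$.

Now let $\lambda-c<\bx$. Draw $X\sim H$, and put $Y^*:=X$ if $X\le\xd$ and $Y^*:=\bx$ otherwise, so that $\E\,\varphi(Y^*)=D$. Let $F^*$ be the strategy that reveals $X$ when $X\le\xd$ and pools all larger prizes. The equation for $\xd$ says that the pool has mean at least $\bx$ and that $C_{F^*}(\bx)=c$. So $\sigma_{F^*}=\bx$ if $c>0$, while for $c=0$ any pooled mass sits at $\bx$. In both cases the capped value of $F^*$ is $Y^*$, and $V(F^*)=D$.

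For an arbitrary strategy $F$, compare
\[
f(t):=\E\bigl(\min\{\kappa_F,\bx\}-t\bigr)^+\qquad\text{and}\qquad f^*(t):=\E(Y^*-t)^+ .
\]
For $t\le\xd$ we have $f^*(t)=C_H(t)-\int_{\xd}^1(x-\bx)\,dH=C_H(t)-c$. By Lemma~\ref{lem:basic}(c), therefore,
\[
f(t)\le(C_F(t)-c)^+\le f^*(t)\qquad\text{for }t\le\xd.
\]
On $[\xd,\bx]$ the function $f^*(t)=(\bx-t)(1-H(\xd))$ is affine and $f$ is convex. We have just seen that $f\le f^*$ at $\xd$, and both vanish at $\bx$. Hence $f\le f^*$ on all of $[0,\bx]$, and \eqref{eq:hinge} yields
\[
V(F)=\int f\,dm\le\int f^*\,dm=\E\,\varphi(Y^*)=D.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An equilibrium satisfies $(i)$ by Lemma~\ref{lem:max} and $(ii)$ by Lemma~\ref{lem:nec}. By Lemma~\ref{lem:best} and \eqref{eq:UV}, some strategy earns at least $D$, so $D\le1/n$.

Conversely, assume $(i)$--$(iii)$. A maximal deviation earns at most $U(G)=1/n$ by Lemma~\ref{lem:suff}. Any other deviation $F$ earns $V(F)\le D\le1/n$, by \eqref{eq:UV} and Lemma~\ref{lem:best}.
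\end{proof}

\section{Implications of the Proof}\label{sec:impl}

When $c=0$ every strategy is maximal, so Lemmas~\ref{lem:nec} and~\ref{lem:suff} alone show that $(ii)$ characterizes the symmetric equilibria. This is the characterization of \citet{HKB}.

Alongside their theorem, \citet{DFHTX} note that the equilibrium is unique below $\sigma_H$, relying again on the zero-cost game. This too follows from \eqref{eq:chain}. The proof is in Appendix~\ref{app:unique} and is not needed for Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:unique}
Any two strategies that satisfy $(i)$ and $(ii)$ agree on $[0,\sigma_H]$.
\end{corollary}

\section{Conclusion}

We have reproved the equilibrium characterization of \citet{DFHTX} without the zero-cost theorem and without optimizing separately at each reservation value. Mixing, splitting and merging force conditions $(i)$ and $(ii)$. These conditions make a sender's payoff a mixture of hinge functions, and each deviation can then be bounded one hinge at a time.

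\begin{thebibliography}{99}

\bibitem[Armstrong(2017)]{A17}
M.~Armstrong. Ordered consumer search. \emph{Journal of the European Economic Association}, 15(5):989--1024, 2017.

\bibitem[Au and Whitmeyer(2023)]{AW}
P.~H. Au and M.~Whitmeyer. Attraction versus persuasion: Information provision in search markets. \emph{Journal of Political Economy}, 131(1):202--245, 2023.

\bibitem[Blackwell(1953)]{B53}
D.~Blackwell. Equivalent comparisons of experiments. \emph{Annals of Mathematical Statistics}, 24(2):265--272, 1953.

\bibitem[Choi et~al.(2018)]{CDK}
M.~Choi, A.~Y. Dai, and K.~Kim. Consumer search and price competition. \emph{Econometrica}, 86(4):1257--1281, 2018.

\bibitem[Ding et~al.(2023)]{DFHTX}
B.~Ding, Y.~Feng, C.-J. Ho, W.~Tang, and H.~Xu. Competitive information design for Pandora's Box. In \emph{ACM-SIAM Symposium on Discrete Algorithms}, pages 353--381, 2023. Numbering refers to the full version, arXiv:2103.03769.

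\bibitem[Dogan and Hu(2022)]{DH}
M.~Dogan and J.~Hu. Consumer search and optimal information. \emph{RAND Journal of Economics}, 53(2):386--403, 2022.

\bibitem[Du et~al.(2026)]{DFQW}
Z.~Du, H.~Fu, Y.~Qin, and Z.~Wang. Algorithmic information design for searchers with uncertain alternatives. arXiv:2606.03527, 2026.

\bibitem[Dworczak and Martini(2019)]{DM}
P.~Dworczak and G.~Martini. The simple economics of optimal persuasion. \emph{Journal of Political Economy}, 127(5):1993--2048, 2019.

\bibitem[Feng and Hobson(2016)]{FH}
H.~Feng and D.~Hobson. Gambling in contests with random initial law. \emph{Annals of Applied Probability}, 26(1):186--215, 2016.

\bibitem[Gentzkow and Kamenica(2016)]{GK}
M.~Gentzkow and E.~Kamenica. A Rothschild--Stiglitz approach to Bayesian persuasion. \emph{American Economic Review}, 106(5):597--601, 2016.

\bibitem[Hwang et~al.(2019)]{HKB}
I.~Hwang, K.~Kim, and R.~Boleslavsky. Competitive advertising and pricing. Working paper, 2019. Later version in the \emph{Review of Economic Studies}.

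\bibitem[Kleinberg et~al.(2016)]{KWE}
R.~Kleinberg, B.~Waggoner, and E.~G. Weyl. Descending price optimally coordinates search. In \emph{ACM Conference on Economics and Computation}, 2016.

\bibitem[Kolotilin et~al.(2022)]{KMZ}
A.~Kolotilin, T.~Mylovanov, and A.~Zapechelnyuk. Censorship as optimal persuasion. \emph{Theoretical Economics}, 17:561--585, 2022.

\bibitem[Lyu(2023)]{L23}
C.~Lyu. Information design for selling search goods and the effect of competition. \emph{Journal of Economic Theory}, 213, 2023.

\bibitem[Weitzman(1979)]{W79}
M.~L. Weitzman. Optimal search for the best alternative. \emph{Econometrica}, 47(3):641--654, 1979.

\end{thebibliography}

\appendix

\section{Missing Proofs of Section~\ref{sec:payoff}}\label{app:payoff}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) For $c=0$ we have $\sigma_F=\sigma_H=1$, which is a contact point. For $c>0$, combine \eqref{eq:sign} with $\lambda-t\le C_F(t)\le C_H(t)$.

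(b) The function $C_H-C_F$ has a minimum at $t$. Its right derivative $H(t)-F(t)$ is thus nonnegative, and its left derivative $H(t)-F(t-)$ is nonpositive. So $F(t)\le H(t)\le F(t-)\le F(t)$.

(c) For $t\le\sigma_F$, take expectations in $(\kappa_F-t)^+=(X-t)^+-(X-\sigma_F)^+$. For $t>\sigma_F$ both sides of (c) vanish.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:payoff}]
Let $x$ be the sender's draw, and suppose first that $\sigma_F\ge s$. If $x\le s$, then either a rival draws more than $s$ and the sender loses, or every box is inspected. So he wins with probability $u(x)$. If $x>s$, he wins exactly when he is inspected. This is certain when $\sigma_F>s$. When $\sigma_F=s$ it has probability $w$, since the number of rivals ahead of him is uniform on $\{0,\dots,n-1\}$ and each must draw at most $s$.

If $\sigma_F<s$, he is last in line. Apart from ties, which have probability zero, he wins exactly when every rival draws less than both $\sigma_F$ and $x$.
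\end{proof}

\section{Missing Proof of Section~\ref{sec:impl}}\label{app:unique}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
Let $F$ and $G$ satisfy $(i)$ and $(ii)$. Both rise continuously from $0$ to $q$ on $[0,\sigma]$. With all integrals over this interval, $\int F^{n-1}dF=\int G^{n-1}dG=q^n/n$, and
\[
0\ \ge\ \int(F^{n-1}-G^{n-1})\,dG\ \ge\ \int(F-G)\,d(G^{n-1})\ =\ \int G^{n-1}\,d(G-F)\ \ge\ 0.
\]
The outer inequalities are Lemma~\ref{lem:suff}, with the rivals playing $F$ and $G$ respectively. The middle one is the tangent inequality for $y\mapsto y^{n-1}$, and the equality is integration by parts.

So \eqref{eq:chain} is tight for $F$, and the measure $m$ of $G$ vanishes on the pooling intervals of both strategies. By symmetry, so does the corresponding measure of $F$.

Let $(a,b)\subseteq(0,\sigma)$ be a component of the union of all these pooling intervals. On $[a,b]$, each of $F^{n-1}$ and $G^{n-1}$ has the form $\min\{H(a)^{n-1}+k(x-a),\,q^{n-1}\}$ for some slope $k$. Hence one of $F,G$ dominates the other there. Their integrals over $[a,b]$ are equal, since $C_F=C_G$ at $a$ and $b$, so $F=G$ on $[a,b]$. At all remaining points of $[0,\sigma]$, Lemma~\ref{lem:basic}(b) gives $F=H=G$.
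\end{proof}

\end{document}
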